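\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\Delta_\Gamma}
\newcommand{\SG}{\nabla_\Gamma}
\newcommand{\mb}{\overline{m}}
\newcommand{\wto}{\rightharpoonup}

\title[On the Ohta-Kawasaki Limit of a Lipid Raft Model]{On the Ohta-Kawasaki Limit of a Lipid Raft Model and its Gradient Flow Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abels and Kampmann that a reduced model for lipid rafts converges to a modified Ohta-Kawasaki equation as the affinity between lipids and cholesterol tends to infinity. After removal of the mean values, the model is an $H^{-1}$ gradient flow whose energy depends on time through one monotone coefficient. This gives a uniform bound with an explicit constant, and all asserted convergences follow from the weak convergence of the two concentrations. We also show that convergence up to $t=0$ holds exactly when the initial data satisfy a compatibility condition, which is missing from the original statement. For all other data we prove convergence at positive times and identify the initial value of the limit.
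\end{abstract}

\keywords{partial differential equations on surfaces, lipid rafts, Cahn-Hilliard equation, Ohta-Kawasaki equation, gradient flows}
\subjclass[2020]{35K52, 35B25, 35Q92, 92C37}

\maketitle

\section{Introduction}

A mixture governed by the Cahn-Hilliard equation \cite{CH} typically separates into domains that keep growing. In the Ohta-Kawasaki theory of diblock copolymers \cite{OK,NO}, an additional $H^{-1}$ term in the energy opposes this growth and favours patterns of finite size. Domains of finite size also occur on cell membranes, where they are rich in saturated lipids and cholesterol and are called lipid rafts. A survey of models for their formation is given in \cite{FSH}.

Garcke, Kampmann, R\"atz and R\"oger \cite{GKRR} couple a Cahn-Hilliard equation on the membrane to an exchange of cholesterol with the cytosol. For fast cytosolic diffusion they obtain a reduced model on the membrane alone. Their formal arguments and simulations link it to the Ohta-Kawasaki model when the lipid-cholesterol affinity $1/\delta$ is large. Abels and Kampmann \cite{AK} constructed weak solutions and studied the limit $\delta\to0$ rigorously. This note concerns their convergence theorem \cite[Theorem 2.8]{AK}. Wu and Xu \cite{WX} later treated well-posedness and long-time behaviour for singular potentials, but did not take the limit $\delta\to0$. We know of no proof of the theorem other than the one in \cite{AK}.

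That proof replaces the cholesterol balance by an evolution equation for the chemical potential and regards the exchange as an error term in the energy balance. The error is absorbed with the inequalities of Young and Poincar\'e, a coercivity estimate taken from the long-time analysis, and Gronwall's lemma. The potentials and the time derivatives are then estimated separately, and the limit of the singular time derivative is identified by a distributional argument.

We keep the two concentrations as unknowns and put the exchange term into the energy. The model becomes a gradient flow and there is nothing to absorb. Moreover, the potentials and the singular time derivative are images of the concentrations under bounded linear maps that do not depend on $\delta$, so they converge automatically. The proof thus consists of one energy identity (Lemma \ref{l:energy}) and one weak limit (Section \ref{sec:compatible}).

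Several ingredients are not ours. The closed equation for the cytosolic concentration is due to \cite{GKRR}. The splitting off of mean values and the compactness argument for the cubic term are as in \cite{AK}. It is classical that a linear reaction term in a Cahn-Hilliard equation is the gradient of a squared $H^{-1}$ norm, see \cite{NO}. For Foret's raft model \cite{Fo} this was pointed out in \cite{FSH} and \cite[Section 1]{GKRR}. Our contribution is to apply it to the cholesterol equation at fixed $\delta>0$, where the coefficient is monotone in time. The smoothing argument for general data is standard for gradient flows, cf.\ \cite[Chapter III]{Br}.

\section{Problem Statement and Main Result}

Let $B\subset\R^3$ be a bounded domain with smooth boundary $\G$. We take $\G$ to be connected, as is implicit in the use of Poincar\'e's inequality in \cite{AK}. Fix $T,\eps,c_1,c_2>0$ and set
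\[
W(s)=(1-s^2)^2,\qquad q(u,v)=c_1u(1-v)-c_2v .
\]
The unknowns are the lipid concentration $\varphi$ and the cholesterol concentration $v$ on $\G$, their chemical potentials $\mu$ and $\theta$, and the spatially constant cholesterol concentration $u$ in $B$. For $\delta>0$ the reduced model reads
\begin{align}
|B|\,\pd_tu&=-\int_\G q(u,v),\label{eq:u}\\
\pd_t\varphi&=\SL\mu, & \mu&=-\eps\SL\varphi+\eps^{-1}W'(\varphi)-\tfrac12\theta,\label{eq:phi}\\
\pd_tv&=\SL\theta+q(u,v), & \theta&=\tfrac2\delta(2v-1-\varphi).\label{eq:v}
\end{align}
A \emph{weak solution} with data $(u_0,\varphi_0,v_0)\in\R\times H^1(\G)\times L^2(\G)$ consists of
\[
u\in H^1(0,T),\qquad \varphi,v\in L^2(0,T;H^1(\G))\cap H^1(0,T;H^{-1}(\G)),\qquad \mu,\theta\in L^2(0,T;H^1(\G))
\]
that attain the data and satisfy \eqref{eq:u}--\eqref{eq:v} for almost every $t$, the surface equations holding in $H^{-1}(\G)$. The theorem below applies to every weak solution, in particular to those of \cite[Proposition 2.6 and Remark 2.7]{AK}. No property of their construction is used.

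We write $f_\G=P_\G f=f-|\G|^{-1}\int_\G f$ for the mean value free part of $f$, and put
\[
\mb=\frac1{|\G|}\int_\G\varphi_0,\qquad M=|B|u_0+\int_\G v_0 .
\]
The data are called \emph{compatible} if $2v_{0,\G}=\varphi_{0,\G}$, that is, if $2v_0-\varphi_0$ is constant.

\begin{theorem}[Convergence to a Modified Ohta-Kawasaki Equation]\label{thm:main}~\\
Let $\varphi_0\in H^1(\G)$, $v_0\in L^2(\G)$ and $u_0\in[0,M/|B|]$. Let $\delta_n\to0$, and let $(u^n,\varphi^n,v^n,\mu^n,\theta^n)$ be a weak solution with these data and $\delta=\delta_n>0$. Then $u^n=u$ for all $n$, where $y=|B|u$ is the solution of
\begin{equation}\label{eq:ode}
y'=-\frac{c_1}{|B|}y^2+\Big(c_1\frac{M-|\G|}{|B|}-c_2\Big)y+c_2M,\qquad y(0)=|B|u_0 .
\end{equation}
\begin{enumerate}
\item[(a)] If the data are compatible, then for $I=(0,T)$ and along a subsequence
\begin{equation}\label{eq:conv}
\begin{aligned}
\varphi^n_\G&\wto\varphi_\G&&\text{in }L^2(I;H^1(\G))\cap H^1(I;H^{-1}(\G)),\\
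\mu^n_\G\wto\mu_\G,\quad\theta^n_\G&\wto\theta_\G&&\text{in }L^2(I;H^1(\G)),\\
\delta_n\pd_t\theta^n_\G&\wto0&&\text{in }L^2(I;H^{-1}(\G)).
\end{aligned}
\end{equation}
With $\sigma=\theta_\G-\frac12\mu_\G$, the limits satisfy in $L^2(I;H^{-1}(\G))$
\begin{equation}\label{eq:OK}
\begin{aligned}
\pd_t\varphi_\G&=\SL\mu_\G,\\
\tfrac54\mu_\G&=-\eps\SL\varphi_\G+\eps^{-1}P_\G W'(\varphi_\G+\mb)-\tfrac12\sigma,\\
\SL\sigma&=\frac{c_1u(t)+c_2}{2}\,\varphi_\G,\qquad\int_\G\sigma=0,
\end{aligned}
\end{equation}
and $\varphi_\G(0)=\varphi_{0,\G}$.
\item[(b)] For arbitrary data there is a subsequence for which \eqref{eq:conv} and \eqref{eq:OK} hold on $I=(\tau,T)$ for every $\tau\in(0,T)$. In addition, $\varphi^n_\G\wto\varphi_\G$ in $L^2(0,T;H^1(\G))$, and
\begin{equation}\label{eq:initial}
\varphi_\G(t)\to\tfrac15\big(4\varphi_{0,\G}+2v_{0,\G}\big)\quad\text{in }\mathcal D'(\G)\text{ as }t\searrow0 .
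\end{equation}
\item[(c)] If the data are not compatible, then no subsequence satisfies \eqref{eq:conv} on $I=(0,T)$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:OK}.

\begin{remark}
Part (a) is the conclusion of \cite[Theorem 2.8]{AK}. In the arXiv version, to which our numbering refers, it is stated for all data independent of $\delta$. By (c), it is false for incompatible data, for example for $u_0=0$, $\varphi_0=0$ and a nonconstant $v_0\ge0$. The reason is that the constant in \cite[Lemma 5.1]{AK} contains the initial energy $\frac1{2\delta}\int_\G(2v_{0,\G}-\varphi_{0,\G})^2$. Thus (a) proves the original statement in every case in which it is true, and (b) supplies what remains true in the other cases. We have also written out the shift by $\mb$ in the argument of $W'$, which is suppressed in \cite{AK}.
\end{remark}

\section{A Reformulation of the Reduced Model as a Gradient Flow}

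In this section $\delta>0$ is fixed and $(u,\varphi,v,\mu,\theta)$ is a weak solution with data as in Theorem \ref{thm:main}.

\subsection{The Mean Values}\label{sec:mean}
Testing with constants shows that $\varphi=\varphi_\G+\mb$ and $|B|u+\int_\G v=M$ at all times. Set
\[
k(t)=c_1u(t)+c_2,\qquad\text{so that}\quad q(u,v)=c_1u-kv .
\]
Then \eqref{eq:u} becomes $|B|u'=(c_1u+c_2)(M-|B|u)-c_1|\G|u$, which is \eqref{eq:ode}. Hence $u$ does not depend on $\delta$. The right-hand side is nonnegative at $u=0$ and nonpositive at $u=M/|B|$, so $u$ stays between these values. A solution of a smooth autonomous scalar equation is monotone. Therefore
\begin{equation}\label{eq:k}
k\text{ is smooth, monotone and independent of }\delta,\qquad c_2\le k\le\Lambda c_2,\qquad\Lambda:=1+\frac{c_1M}{c_2|B|}.
\end{equation}

\subsection{The Mean Value Free Parts}
Let $V$, $L$ and $X$ be the subspaces of mean value zero in $H^1(\G)$, $L^2(\G)$ and $H^{-1}(\G)$. The operator $A=-\SL\colon V\to X$ is an isomorphism. We give $X$ the equivalent inner product $(f,g)_*=\langle f,A^{-1}g\rangle$, and denote by $\norm{\cdot}_*$ the norms of both $X$ and $X\times X$. Since $P_\G q=-kv_\G$, equations \eqref{eq:phi} and \eqref{eq:v} give
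\begin{gather}
\mu_\G=-A^{-1}\pd_t\varphi_\G,\qquad\theta_\G=-A^{-1}(\pd_tv_\G+kv_\G),\qquad\delta\theta_\G=2(2v_\G-\varphi_\G),\label{eq:linear}\\
\mu_\G+\tfrac12\theta_\G=\eps A\varphi_\G+\eps^{-1}P_\G W'(\varphi_\G+\mb).\label{eq:nonlinear}
\end{gather}
Put $U=(\varphi_\G,v_\G)\in H^1(0,T;X\times X)$ and define, for $(f,g)\in V\times L$,
\[
E(f,g)=\int_\G\frac\eps2|\SG f|^2+\frac1\eps W(f+\mb)+\frac1{2\delta}(2g-f)^2,\qquad G(t)=E(U(t))+\frac{k(t)}2\norm{v_\G(t)}_*^2 .
\]
By \eqref{eq:linear} and \eqref{eq:nonlinear}, the derivative of $E$ at $U(t)$ is, for almost every $t$,
\begin{equation}\label{eq:gradient}
DE(U)(f,g)=\int_\G(\mu_\G f+\theta_\G g)=-(\pd_t\varphi_\G,f)_*-(\pd_tv_\G+kv_\G,g)_* .
\end{equation}
This says that $U$ is the gradient flow in $X\times X$ of the energy that defines $G$.

\begin{lemma}\label{l:energy}
For all $0\le s\le t\le T$,
\[
G(t)+\int_s^t\norm{\pd_tU}_*^2\le\Lambda\,G(s).
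\]
\end{lemma}

\begin{proof}
By \eqref{eq:gradient} and the chain rule, $\frac{d}{dt}E(U)=-\norm{\pd_tU}_*^2-\frac k2\frac d{dt}\norm{v_\G}_*^2$. Hence
\begin{equation}\label{eq:identity}
G'+\norm{\pd_tU}_*^2=\frac{k'}2\norm{v_\G}_*^2 .
\end{equation}
If $k$ is nonincreasing, we integrate and are done. If $k$ is nondecreasing, the right-hand side is at most $k'G/k$, so $(G/k)'+\norm{\pd_tU}_*^2/k\le0$. We integrate over $(s,t)$ and multiply by $k(t)$. This gives the claim with the constant $k(t)/k(s)\le\Lambda$.

For weak solutions the chain rule is justified by the following standard fact \cite[Lemme 3.3]{Br}. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space $H$, let $U\in H^1(0,T;H)$, and let $\xi\in L^2(0,T;H)$ satisfy $\xi\in\pd\Phi(U)$ almost everywhere. Then $\Phi(U)$ is absolutely continuous on $[0,T]$ with derivative $(\xi,\pd_tU)_H$.

Take $H=X\times X$ and $\Phi(f,g)=E(f,g)+2\eps^{-3}\norm f_*^2$, extended by $+\infty$ outside $V\times L$. It is convex because $W''\ge-4$ and
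\[
4\eps^{-1}\norm f_{L^2}^2\le4\eps^{-1}\norm{\SG f}_{L^2}\norm f_*\le\eps\norm{\SG f}_{L^2}^2+4\eps^{-3}\norm f_*^2 .
\]
Its sublevel sets are closed, convex and bounded in $V\times L$, hence weakly compact, and so they are closed in $H$. By \eqref{eq:gradient} we may take $\xi=-\pd_tU+(4\eps^{-3}\varphi_\G,-kv_\G)$. Subtracting the derivative of $2\eps^{-3}\norm{\varphi_\G}_*^2$ gives the formula used above.
\end{proof}

\section{Convergence to the Ohta-Kawasaki Equation as $\delta\to0$}\label{sec:OK}

We now prove Theorem \ref{thm:main}. The assertion about $u^n$ was shown in Section \ref{sec:mean}. We write $U^n$ and $G^n$ for the quantities belonging to $\delta=\delta_n$. Constants $C$ do not depend on $n$.

\subsection{Compatible Initial Data}\label{sec:compatible}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
For compatible data $G^n(0)$ does not depend on $n$. Lemma \ref{l:energy} gives, with $I=(0,T)$,
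\begin{equation}\label{eq:bound}
\sup_IG^n+\int_I\norm{\pd_tU^n}_*^2\le C .
\end{equation}
Thus $U^n$ is bounded in $H^1(I;X\times X)$, $\varphi^n_\G$ is bounded in $L^\infty(I;V)$, and $\norm{2v^n_\G-\varphi^n_\G}_{L^2}^2\le C\delta_n$ on $I$. Along a subsequence, therefore,
\begin{equation}\label{eq:limit}
U^n\wto\big(\varphi_\G,\tfrac12\varphi_\G\big)\text{ in }H^1(I;X\times X),\qquad\varphi^n_\G\wto\varphi_\G\text{ in }L^2(I;V).
\end{equation}
Bounded linear maps preserve weak convergence, so the three relations \eqref{eq:linear} yield
\begin{align*}
\mu^n_\G&\wto\mu_\G:=-A^{-1}\pd_t\varphi_\G&&\text{in }L^2(I;V),\\
\theta^n_\G&\wto\theta_\G:=\tfrac12\mu_\G-\tfrac k2A^{-1}\varphi_\G&&\text{in }L^2(I;V),\\
\delta_n\pd_t\theta^n_\G=2\pd_t(2v^n_\G-\varphi^n_\G)&\wto0&&\text{in }L^2(I;X).
\end{align*}
This proves \eqref{eq:conv}. The formulas for $\mu_\G$ and $\theta_\G$ are the first and third lines of \eqref{eq:OK}.

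Since $H^1(\G)$ embeds compactly into $L^6(\G)$, bounded subsets of $L^\infty(I;V)\cap H^1(I;X)$ are relatively compact in $C(\overline I;L^6(\G))$ by the Aubin-Lions lemma \cite[Corollary 4]{Si}. Hence $\varphi^n_\G\to\varphi_\G$ in this space. As $W'$ is a cubic polynomial, $W'(\varphi^n_\G+\mb)\to W'(\varphi_\G+\mb)$ in $L^2(I\times\G)$, and \eqref{eq:nonlinear} passes to the limit. Its left-hand side becomes $\mu_\G+\frac12\theta_\G=\frac54\mu_\G+\frac12\sigma$, which gives the second line of \eqref{eq:OK}. Finally, $\varphi_\G(0)=\varphi_{0,\G}$ by the uniform convergence in time.
\end{proof}

\subsection{Incompatible Initial Data}

The argument above derives \eqref{eq:conv} and \eqref{eq:OK} from \eqref{eq:bound} on any interval $I$. For general data it suffices to restart it at a time at which the energy is bounded.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose $(f,g)=U^n$ in \eqref{eq:gradient}. The polynomial $W'(s)(s-\mb)-W(s)$ has leading term $3s^4$ and is bounded below, so
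\[
-\frac12\frac d{dt}\norm{U^n}_*^2=\int_\G\Big(\eps|\SG\varphi^n|^2+\frac1\eps W'(\varphi^n)\varphi^n_\G+\frac1{\delta_n}(2v^n_\G-\varphi^n_\G)^2\Big)+k\norm{v^n_\G}_*^2\ge G^n-C .
\]
Since $U^n(0)$ does not depend on $n$, we obtain
\begin{equation}\label{eq:integral}
\int_0^TG^n\le C .
\end{equation}
Given $\tau\in(0,T)$, there are thus times $s_n\in(0,\tau)$ with $G^n(s_n)\le C/\tau$. Lemma \ref{l:energy} with $s=s_n$ gives \eqref{eq:bound} on $I=(\tau,T)$, with a constant depending on $\tau$. The proof of (a) and a diagonal argument now yield \eqref{eq:conv}, \eqref{eq:OK} and \eqref{eq:limit} on all these intervals. By \eqref{eq:integral}, $\varphi^n_\G$ is also bounded in $L^2(0,T;V)$ and hence converges weakly there.

To find the initial value, let $\psi^n=\varphi^n_\G+\frac12v^n_\G$ and $\eta\in C^\infty(\G)$. From \eqref{eq:linear}, \eqref{eq:nonlinear} and $|W'|\le C(1+W)^{3/4}$ we get
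\[
\Big|\frac d{dt}\langle\psi^n,\eta\rangle\Big|=\Big|\int_\G\Big(\eps\SG\varphi^n\cdot\SG\SL\eta+\frac1\eps W'(\varphi^n)\SL\eta-\frac k2v^n_\G\eta\Big)\Big|\le C_\eta(1+G^n)^{3/4}.
\]
H\"older's inequality and \eqref{eq:integral} give $|\langle\psi^n(t)-\varphi_{0,\G}-\frac12v_{0,\G},\eta\rangle|\le C_\eta t^{1/4}$. For each $t>0$ we have $\psi^n(t)\wto\frac54\varphi_\G(t)$ in $X$ by \eqref{eq:limit}. Letting first $n\to\infty$ and then $t\searrow0$ proves \eqref{eq:initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Suppose that \eqref{eq:conv} holds on $(0,T)$ along a subsequence. Its last two lines imply $\delta_n\theta^n_\G\wto0$ in $H^1(0,T;X)$. Evaluation at $t=0$ is a bounded linear map on this space, so $2(2v_{0,\G}-\varphi_{0,\G})=\delta_n\theta^n_\G(0)\wto0$. Hence the data are compatible.
\end{proof}

\begin{remark}
The gradient structure explains the coefficients. As $\delta\to0$, the flow is confined to the subspace $\{(f,\frac12f)\}$ of $X\times X$. On it the squared norm is $\frac54\norm f_*^2$, and the energy is the Ohta-Kawasaki energy with nonlocal term $\frac k8\norm f_*^2$. The limit in \eqref{eq:initial} is the first component of the orthogonal projection of $(\varphi_{0,\G},v_{0,\G})$ onto this subspace.
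\end{remark}

\end{document}
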